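# The Maulik–Okounkov Lie algebra and the Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Botta and Davison that the Maulik–Okounkov Lie algebra of a quiver is its BPS Lie algebra, compatibly with the actions on the cohomology of Nakajima varieties. Okounkov's conjecture on Kac polynomials follows. The two stable envelopes are the Hall products $ab$ and $ba$ of BPS classes, so the Leibniz rule shows that the R-matrix commutes with the positive half of the BPS Lie algebra. This determines the vacuum row of the classical r-matrix, and hence the Lie algebra.

## 1. Introduction

Let $Q$ be any finite quiver, with vertex set $I$. Let $T$ be a torus rescaling the arrows of the double of $Q$ so that all products $aa^*$ have the same weight $\hbar\neq0$. Put $\Bbbk=H_T(\mathrm{pt},\mathbb Q)$. For $0\ne w\in\mathbb N^I$, let $F_w=\bigoplus_vF_{v,w}$ be the cohomology of the Nakajima varieties $N(v,w)$, equivariant for $T$ and the framing torus.

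Two Lie algebras over $\Bbbk$ act on these spaces. The Maulik–Okounkov Lie algebra $\mathfrak g^{\rm MO}\subset\prod_w\operatorname{End}F_w$ is spanned by matrix coefficients of the classical r-matrix [MO]. The full BPS Lie algebra $\mathfrak g$ is built from the cohomological Hall algebra [DM, DHS]. Write $\rho$ for its action.

**Theorem 1.** *The map $\rho:\mathfrak g\to\prod_w\operatorname{End}F_w$ is injective, with image $\mathfrak g^{\rm MO}$. Thus $\mathfrak g\cong\mathfrak g^{\rm MO}$ as $\mathbb Z^I$-graded, cohomologically graded Lie algebras over $\Bbbk$, compatibly with the actions on every $F_w$.*

**Corollary 2 (Okounkov's conjecture).** *We have $\mathfrak g^{\rm MO}\cong\mathfrak g_{\mathbb Q}\otimes\Bbbk$ for a graded Lie algebra $\mathfrak g_{\mathbb Q}$ over $\mathbb Q$. For $0\ne\alpha\in\mathbb N^I$,*
$$\sum_k\dim(\mathfrak g_{\mathbb Q,\alpha}^k)\,q^{k/2}=\mathtt a_{Q,\alpha}(q^{-1}),$$
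*where $\mathtt a_{Q,\alpha}$ is the Kac polynomial.*

### Previous work

These statements are Theorems B and A of Botta and Davison [BD]. They first identify the image of the nonabelian stable envelope with BPS cohomology (their Theorem C). Their argument is an induction on dimension vectors, using deformed quiver varieties, a shuffle algebra, a localized coproduct and its perverse filtration.

Schiffmann and Vasserot [SV] independently proved Okounkov's conjecture by identifying the Hall algebra with half of the Yangian. They use a nilpotent version of the Yangian, Neguţ's spherical generation theorem and a comparison of integral forms.

Stable envelopes were related to Hall products by Botta [Bot] and in [BD]. Cao, Okounkov, Zhou and Zhou [C1] proved this relation, and the BPS description of nonabelian stable envelopes, for symmetric quivers with potential. They conjecture an analogue of Theorem 1 in that generality [C2].

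### What is new

The contribution is the proof, which has three steps.

1. We check directly that Hall products of BPS classes satisfy the axioms of the stable envelope (§3). The resulting formula is known [BD, C1]. In [BD] it is available only after the main induction; here it comes first.
2. The Leibniz rule then shows that the positive half of $\mathfrak g$ commutes with the R-matrix (§4).
3. The vacuum row of the classical r-matrix is therefore a module homomorphism. We compute it on generators by looking at supports (§5), and read off its image (§6).

To my knowledge, the deduction of Theorem 1 through steps 2 and 3 is new. It uses no coproduct, shuffle algebra, nonabelian stable envelope or induction on dimension vectors. Theorem C of [BD] becomes a short corollary (§7).

The results we quote are stated in §2. Each concerns only one of the two Lie algebras, and they are standard or already inputs to [BD]. No result of [BD, Bot, SV, C1, C2, C3] is used.

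Several ideas are borrowed. Lemma 5(a) and the construction of negative generators by duality follow [BD]. The study of stable envelopes through perverse sheaves goes back to Nakajima [N]; see also [C3].

## 2. Definitions and background

### 2.1 Notation

For a quiver $\Gamma$, put $\chi(d,e)=d\cdot e-\sum_ad_{s(a)}e_{t(a)}$ and $(d,e)=\chi(d,e)+\chi(e,d)$. We order dimension vectors componentwise. Let $\mathfrak M_d$ be the stack of $d$-dimensional modules over the preprojective algebra $\Pi_\Gamma$. Let $\mathcal M_d$ be its coarse space, which parametrizes semisimple modules.

The framed quiver $Q_w$ has an extra vertex $\infty$ and $w_i$ arrows $\infty\to i$. These arrows have $T$-weight $0$, and their opposites have weight $\hbar$. The quiver $Q_{w',w''}$ has two such vertices $\infty',\infty''$. Let $A_w$ be a complement to the scalars in the diagonal torus of $\prod_iGL_{w_i}$.

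All sheaves and cohomology groups have rational coefficients and are equivariant, without further notation. The torus is $T$ for $Q$, $T\times A_w$ for $Q_w$, and $T\times A_{w'}\times A_{w''}$ for $Q_{w',w''}$.

A representation is *cyclic* if it is generated by its components at the framing vertices. For $d=(v,1)$, the cyclic locus of $\mathfrak M_d$ is $N(v,w)\times B\mathbb C^*$. The variety $N(v,w)$ is smooth and equivariantly formal. The map $\pi:N(v,w)\to\mathcal M_d$ is projective and semismall onto its image. Thus $\mathcal F_d=\pi_*\mathbb Q[\dim N(v,w)]$ is a semisimple perverse sheaf. We put $F_d=F_{v,w}=H(\mathcal F_d)$, and write $|w\rangle=1\in F_{0,w}$ for the vacuum.

The direct sum map on coarse spaces of quiver representations is finite. Put $P_1\boxdot P_2=\oplus_*(P_1\boxtimes P_2)$. Finiteness and the decomposition theorem give:

**(★)** If $P_1,P_2$ are semisimple perverse sheaves of geometric origin, so is $P_1\boxdot P_2$. Each of its simple summands has support $C_1\oplus C_2$, where $C_k$ is the support of a simple summand of $P_k$.

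### 2.2 The BPS Lie algebra

The Hall algebra of $\Gamma$ is $\mathcal A=\bigoplus_d\mathcal A_d$, where $\mathcal A_d=H^{\rm BM}(\mathfrak M_d)$. Its product is
$$ab=(-1)^{\chi(d',d'')}\,p_*q^!(a\boxtimes b),\qquad a\in\mathcal A_{d'},\quad b\in\mathcal A_{d''}.\tag{1}$$
Here $p$ and $q$ send an extension $0\to M'\to M\to M''\to0$ to $M$ and $(M',M'')$. The map $p$ is proper. The map $q$ is the total space of a three-term complex of vector bundles with fibrewise cohomology
$$\operatorname{Hom}(M'',M'),\qquad\operatorname{Ext}^1(M'',M'),\qquad\operatorname{Hom}(M',M'')^*.$$
Where the outer groups vanish, $q$ is a vector bundle and the virtual pullback $q^!$ is the ordinary pullback.

We grade $\mathcal A_d$ as $H(\mathcal D_d)$, where $\mathcal D_d$ is the direct image on $\mathcal M_d$ of the dualizing complex, shifted by $(d,d)$. The product comes from morphisms $\mathcal D_{d'}\boxdot\mathcal D_{d''}\to\mathcal D_{d'+d''}$.

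**(B1) Dimensional reduction** [D1, Appendix A; YZ]. Let $\overline{\mathfrak M}_d$ be the smooth stack of representations of the double of $\Gamma$, in which $\mathfrak M_d$ is the zero locus of the moment map $\mu$. Adding a loop at each vertex gives a vector bundle $\varpi:\widetilde{\mathfrak M}_d\to\overline{\mathfrak M}_d$, with
$$\dim\widetilde{\mathfrak M}_d=2\,d\cdot d-(d,d).$$
Write $\omega$ for the sum of the new loops and $f=\operatorname{tr}(\omega\mu)$. Let $\phi=(R\Gamma_{\operatorname{Re}f\ge0}\,\mathbb Q)|_{f=0}$ be the complex of vanishing cycles. The natural composite
$$\mathcal A_d=H_{\mathfrak M_d}(\overline{\mathfrak M}_d)\xrightarrow{\varpi^*}H_{\varpi^{-1}\mathfrak M_d}(\widetilde{\mathfrak M}_d)\longrightarrow H(\widetilde{\mathfrak M}_d,\phi)\tag{2}$$
is an isomorphism; here subscripts denote supports. The same holds for any fibrewise linear function on a vector bundle over a smooth base. Up to signs depending on dimension vectors, (2) identifies (1) with the Kontsevich–Soibelman product.

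**(B2) BPS sheaves** [DM, Theorems A and C]. Let $\mathcal H_d$ be the direct image of $\phi[\dim\widetilde{\mathfrak M}_d]$ on the coarse space of $\widetilde{\mathfrak M}_d$. The product comes from morphisms $\mathcal H_{d'}\boxdot\mathcal H_{d''}\to\mathcal H_{d'+d''}$. For $d\ne0$, the complex $\mathcal H_d$ lies in perverse degrees $\ge1$. Put $\mathcal B_d={}^pH^1(\mathcal H_d)$. Then $\mathfrak n_d=H(\mathcal B_d[-1])$ embeds in $\mathcal A_d$, and $\mathfrak n=\bigoplus_d\mathfrak n_d$ is closed under commutators.

**(B3) One framing vertex** [To, Lemma 4.7; D3, Proposition 6.3]. Let $d=(v,1)$ be a dimension vector of $Q_w$. On the cyclic locus, the direct image defining $\mathcal H_d$ becomes
$$(\mathcal F_d\boxtimes\mathbb Q_{\mathbb A^1})\otimes H(B\mathbb C^*).$$
Here $z\in\mathbb A^1$ means that $\omega$ acts by the scalar $z$. Restriction to the cyclic locus maps $\mathcal B_d[-1]$ isomorphically onto the summand $(\mathcal F_d\boxtimes\mathbb Q_{\mathbb A^1})\otimes1$. In particular, restriction identifies $\mathfrak n_d$ with $F_d$. **We use this identification throughout.**

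Toda's isomorphism is indeed restriction. It is obtained by taking vanishing cycles from the case $f=0$, where both sides are the intersection complex of the simple locus, and simple representations are cyclic. Also, $\omega$ is a module endomorphism on the critical locus of $f$. So it makes no difference whether the new loops are allowed in the definition of "cyclic".

**(B4) Generators** [DHS, Theorems 1.1 and 1.16, §11]. If there is a simple $\Pi_\Gamma$-module of dimension $d$, then $\mathcal M_d$ is irreducible of dimension $2-(d,d)$, and its general point is simple [CB]. In this case let $\mathcal G_d=IC(\mathcal M_d)$. If also $(d,d)=0$ and $l\ge2$, let $\mathcal G_{ld}$ be the direct image of $\mathcal G_d$ under $M\mapsto M^{\oplus l}$. All other $\mathcal G_d$ are zero.

There are morphisms $\mathcal G_d\to\mathcal D_d$ embedding $V_d=H(\mathcal G_d)$ in $\mathfrak n_d$. The Lie algebra $\mathfrak n$ is generated by $V=\bigoplus_dV_d$, subject only to the Serre relations for the form $(\,,)$. It is obtained from its non-equivariant version by extension of scalars, and so is $V$.

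**(B5) Character** [D2, §8.1]. The non-equivariant version of $\mathfrak n_d$ has graded dimension $\mathtt a_{\Gamma,d}(q^{-1})$.

From now on $\mathfrak n$ and $V$ refer to $Q$. Let $\mathfrak h$ be the $\Bbbk$-span of the coordinate functions $v_i,w_i$, and put
$$h_\alpha=(\alpha,v)-\alpha\cdot w\in\mathfrak h.$$
The full BPS Lie algebra is the generalized Kac–Moody algebra
$$\mathfrak g=\mathfrak h\oplus\bigoplus_{\alpha>0}(\mathfrak g_\alpha\oplus\mathfrak g_{-\alpha}),\qquad\mathfrak g_\alpha=\mathfrak n_\alpha,$$
generated by $V$, $V^\vee$ and the abelian subalgebra $\mathfrak h$. The $w_i$ are central and the $v_i$ define the grading. Besides the Serre relations for $V$ and $V^\vee$, one imposes
$$[\xi,\eta]=\delta_{\alpha\beta}\,\eta(\xi)\,h_\alpha\qquad(\xi\in V_\beta,\ \eta\in V_\alpha^\vee).$$
The formula $[x,y]=\langle x,y\rangle h_\alpha$ defines a perfect pairing $\mathfrak g_\alpha\times\mathfrak g_{-\alpha}\to\Bbbk$. This is the usual nondegeneracy of the invariant form [Bor; K, §11.13], with scalars extended from $\mathbb Q$.

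The generators $V,V^\vee$ are among the generators for $Q_w$. They therefore act by brackets on the sum of the root spaces of degrees $(v,1)$, which is $F_w$. With $\mathfrak h$ acting on $F_{v,w}$ by evaluation, this defines the graded representation $\rho$ [DHS, §9].

Let $L_w\subset F_w$ be the sum of the spaces $H(\mathcal G_{(v,1)})$. The presentation for $Q_w$ gives
$$F_w=U(\mathfrak n)\,L_w,\qquad\rho(V^\vee)\,L_w=0.\tag{3}$$

### 2.3 The Maulik–Okounkov Lie algebra

Let $X=N(v,w'+w'')$ and $d=(v,1,1)$. We view its points as cyclic representations of the double of $Q_{w',w''}$ that satisfy the preprojective relations at the vertices in $I$, modulo $G_v=\prod_iGL_{v_i}$. The gauge group $A=(\mathbb C^*)^2$ of the two framing vertices acts on $X$. Write $u',u''$ for its equivariant parameters and $u=u'-u''$.

The fixed components are the products $Z=N(v',w')\times N(v'',w'')$ with $v'+v''=v$. We say that $Z$ has *type* $d',d''$, where $d'=(v',1,0)$ and $d''=(v'',0,1)$. Then
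$$H_A(Z)=(F_{d'}\otimes_\Bbbk F_{d''})[u',u''],$$
and $\deg$ will mean total degree in $u',u''$. The normal bundle of $Z$ is the sum of $\nu^+=\operatorname{Ext}^1(M'',M')$ and $\nu^-=\operatorname{Ext}^1(M',M'')$. These have opposite $A$-weights and the same rank $c_Z=-(d',d'')$.

Let $+$ be the chamber in which $\nu^+$ is attracting. A point $M\in X$ has a limit in this chamber exactly when the subrepresentation $M'$ generated at $\infty'$ vanishes at $\infty''$. The limit is then $M'\oplus M/M'$. Let $X^+$ be the closed set of such points.

The stable envelope $\operatorname{Stab}_+:H_A(X^A)\to H_A(X)$ is linear in the equivariant parameters. For $\gamma\in F_{d'}\otimes F_{d''}$, the class $\operatorname{Stab}_+(\gamma)$ is characterized by the following conditions [MO, Theorem 3.3.4]:

- **(S1)** It is supported on $X^+$.
- **(S2)** Its restriction to $Z$ is $(-1)^{\chi(d',d'')}\operatorname{eu}(\nu^-)\,\gamma$.
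- **(S3)** Its restriction to any other fixed component $Z'$ has degree $<c_{Z'}$.

The support condition in [MO] is stronger, but (S1) suffices for uniqueness. Indeed, the difference of two solutions has degree $<c_{Z'}$ on every component $Z'$. Filter $X^+$ by closed unions of attracting sets. On the component whose attracting set is open in the current support, the difference is divisible by $\operatorname{eu}(\nu^-)$, so it vanishes. Hence that attracting set can be removed from the support, and we repeat.

Define $\operatorname{Stab}_-$ by exchanging the roles of $\infty'$ and $\infty''$. The two normalizations have the same leading term in $u$; this is the polarization given by an orientation. Both maps are invertible after localization. The classical r-matrix is defined by
$$R=\operatorname{Stab}_+^{-1}\operatorname{Stab}_-=1\pm\frac{\hbar}{u}\,\mathbf r+O(u^{-2}),\qquad\mathbf r\in\operatorname{End}(F_{w'}\otimes F_{w''}).$$
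We fix the overall sign so that the diagonal block of $\mathbf r$ on $F_{d'}\otimes F_{d''}$ is the scalar $(d',d'')$ [MO, §4.8].

By definition, $\mathfrak g^{\rm MO}$ is spanned by the matrix coefficients of $\mathbf r$ in the first factor, with $w'$ a coordinate vector $\delta_i$. We use two results of Maulik and Okounkov.

**(M1)** [MO, Proposition 4.8.2] The operator $\mathbf r$ is given by a Lagrangian cycle in $X^A\times_{X_0}X^A$, where $X_0$ is the affinization of $X$. The map $X^A\to\mathcal M_d$ is constant on the fibres over $X_0$. So, by [CG, Lemma 8.6.1], each block of $\mathbf r$ is induced by a morphism of perverse sheaves
$$\mathcal F_{d'}\boxdot\mathcal F_{d''}\longrightarrow\mathcal F_{e'}\boxdot\mathcal F_{e''}\qquad\text{on }\mathcal M_d.$$

**(M2)** [MO, §5.3] We have $\mathfrak g^{\rm MO}=\mathfrak h\oplus\bigoplus_{\alpha>0}(\mathfrak g^{\rm MO}_\alpha\oplus\mathfrak g^{\rm MO}_{-\alpha})$. There is an invariant symmetric form $\langle\,,\rangle$ for which $\mathfrak g^{\rm MO}_{\pm\alpha}$ are dual free modules of finite rank. It satisfies $[x,y]=\langle x,y\rangle h_\alpha$ for $x\in\mathfrak g^{\rm MO}_\alpha$ and $y\in\mathfrak g^{\rm MO}_{-\alpha}$. In dual bases, the off-diagonal part of $\mathbf r$ is
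$$\sum_{\alpha>0}\sum_k\,(x_{\alpha,k}\otimes y_{\alpha,k}+y_{\alpha,k}\otimes x_{\alpha,k}).\tag{4}$$

For $x,y$ as in (M2), we have $y|w\rangle=0$, and therefore
$$yx|w\rangle=(\alpha\cdot w)\,\langle x,y\rangle\,|w\rangle.\tag{5}$$
In particular, $x\mapsto x|w\rangle$ is injective on $\mathfrak g^{\rm MO}_\alpha$ whenever $\alpha\cdot w\ne0$.

*Conventions.* One may replace $\chi$ by $\chi+\sigma$ in both (1) and (S2), with $\sigma$ bilinear in the pairs $(v,w)$, and twist commutators by $(-1)^{\sigma(d,e)+\sigma(e,d)}$. On both sides of Theorem 1, this multiplies an operator of weight $\alpha$ on $F_d$ by $(-1)^{\sigma(\alpha,d)}$, up to a constant sign. So the theorem does not depend on this choice; [BD] uses $d\cdot e$ in place of $\chi(d,e)$. Including the scalars in the framing torus merely extends scalars in both actions.

## 3. Stable envelopes are Hall products

Let $\mathcal A$ be the Hall algebra of $Q_{w',w''}$. The Hall algebras of $Q$, $Q_{w'}$ and $Q_{w''}$ map homomorphically to it, by extension by zero and extension of scalars. By (B3), we can therefore multiply $a\in F_{w'}$ and $b\in F_{w''}$ in $\mathcal A$.

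For $d=(v,1,1)$, the cyclic locus of $\mathfrak M_d$ is $[X^\circ/A]$. Here $X^\circ\subset X$ is cut out by the preprojective relations at $\infty'$ and $\infty''$. It contains $X^+$, and hence $X^A$, as one sees by taking traces of the other relations on $M'$ and $M/M'$. Open restriction followed by closed pushforward defines
$$\operatorname{res}:\ \mathcal A_d\xrightarrow{\ j^*\ }H^{\rm BM}_A(X^\circ)\xrightarrow{\ i_*\ }H_A(X).$$

**Proposition 3.** *For $a\in F_{d'}$ and $b\in F_{d''}$,*
$$\operatorname{Stab}_+(a\otimes b)=\operatorname{res}(ab),\qquad\operatorname{Stab}_-(a\otimes b)=\operatorname{res}(ba).$$

*Proof.* By symmetry it suffices to check (S1)–(S3) for $\operatorname{res}(ab)$. Let $Z$ be the component of type $d',d''$.

**Support.** A cyclic module with a submodule of dimension $d'$ lies in $X^+$. This gives (S1).

**Normalization.** Let $U\subset X$ be the open neighbourhood of $Z$ on which the subrepresentation generated at $\infty'$ has dimension vector $\ge d'$. If $M\in U$ has a submodule $M'$ of dimension $d'$, then $M'$ is that subrepresentation. So $M'$ is unique, and both $M'$ and $M''=M/M'$ are cyclic. Conversely, every extension of such cyclic modules lies in $U$. Thus, over $U$, the proper map $p$ is a bijection onto the attracting set of $Z$.

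Each of $M',M''$ is generated at a vertex where the other vanishes. Hence
$$\operatorname{Hom}(M',M'')=\operatorname{Hom}(M'',M')=0,$$
and $q^!$ is the ordinary pullback. So $\operatorname{res}(ab)|_U$ is $(-1)^{\chi(d',d'')}$ times the class obtained by pulling $a\otimes b$ back to the attracting set and pushing it forward to $U$. The attracting set is smooth, with normal bundle $\nu^-$ along $Z$. The self-intersection formula gives (S2).

**Degree.** Let $Z'\ne Z$ have type $e',e''$, and put $n=c_{Z'}+2\,e'\cdot e''$. Then
$$\dim\widetilde{\mathfrak M}_d-\dim\widetilde{\mathfrak M}_{e'}-\dim\widetilde{\mathfrak M}_{e''}=2n.\tag{6}$$

Let $Y\supset X$ and $Y'\supset Z'$ be the smooth varieties obtained by dropping the preprojective relations. The moment map is a section of a vector bundle $\mathcal E$ on $Y$ with fibre $\bigoplus_{i\in I}\operatorname{End}M_i$, and it cuts out $X$ transversally. On $Y'$ it takes values in the $A$-fixed part of $\mathcal E$, and as a section of that part it cuts out $Z'$ transversally.

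Consider pullback along the direct sum map $[Y'/A]\to\overline{\mathfrak M}_d$, in cohomology with supports in $\mu^{-1}(0)$. By multiplicativity of Thom classes, it is
$$\Theta:\mathcal A_d\to H_A(Z'),\qquad\Theta(\gamma)=\operatorname{eu}(\mathcal E^{\rm mov})\cdot\operatorname{res}(\gamma)|_{Z'},$$
where $\mathcal E^{\rm mov}$ is the moving part of $\mathcal E$. Its Euler class has leading term $\pm u^{2e'\cdot e''}$. So (S3) is equivalent to
$$\deg\Theta(ab)<n.\tag{7}$$

Both arrows in (2) commute with pullback. Hence $\Theta$ is also pullback of vanishing cycles to the cyclic locus of $\widetilde{\mathfrak M}_{e'}\times\widetilde{\mathfrak M}_{e''}$. This identification respects the powers of $u',u''$, because $A$ acts trivially on $Y'$ and on its bundle of block-diagonal loops. By (B3), (6) and the Thom–Sebastiani isomorphism, $\Theta$ is induced by a morphism
$$\mathcal H_d\longrightarrow P'[2n-2]\otimes\mathbb Q[u',u''],\qquad P'=\mathcal B_{e'}\boxdot\mathcal B_{e''}.$$
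By (B2), the product $ab$ is induced by a morphism $P[-2]\to\mathcal H_d$, where $P=\mathcal B_{d'}\boxdot\mathcal B_{d''}$. Thus the coefficient in $\Theta(ab)$ of a monomial of degree $k$ is the image of $a\otimes b$ under a morphism
$$P\longrightarrow P'[2n-2k].$$

For $k>n$ this morphism is zero, since $P$ and $P'$ are perverse.

For $k=n$ we compare supports. By (B3) and (★), the support of each simple summand of $P$ contains a point $M'\oplus M''$ at which $\omega$ acts on the two summands by distinct scalars. At this point, the eigenspace of $\omega$ containing the line at $\infty'$ has dimension vector $d'$. At any point of $\operatorname{supp}P'$ where $\omega$ is not scalar, that eigenspace has dimension vector $e'\ne d'$. So no simple summand of $P$ occurs in $P'$, and $\operatorname{Hom}(P,P')=0$. This proves (7). ∎

## 4. The Leibniz rule

**Proposition 4.** *For $x\in\mathfrak n$, the operator $\Delta x=\rho(x)\otimes1+1\otimes\rho(x)$ on $F_{w'}\otimes F_{w''}$ commutes with $R$, and hence with $\mathbf r$.*

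*Proof.* Consider $\operatorname{ad}x$ on $\bigoplus_v\mathcal A_{(v,1,1)}$. By the projection formula, it is linear in all the equivariant parameters, including $u',u''$.

It preserves $\ker j^*$, which consists of the classes supported on non-cyclic modules. Indeed, if $\gamma$ is such a class, then $x\gamma$ is supported on modules with a non-cyclic quotient. The class $\gamma x$ is supported on modules with a nonzero unframed quotient. Neither kind of module is cyclic.

Pass to the fraction field of the ring of equivariant parameters. Since $X^A\subset X^\circ$, the localization theorem makes $i_*$ invertible, so $\ker\operatorname{res}=\ker j^*$. Also, $\operatorname{res}$ becomes surjective by Proposition 3. Hence $\operatorname{ad}x$ descends to an operator $D$ on the localization of $\bigoplus_vH_A(X)$.

Apply $\operatorname{res}$ to the identities
$$[x,ab]=[x,a]\,b+a\,[x,b],\qquad[x,ba]=b\,[x,a]+[x,b]\,a.$$
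The classes $[x,a]=\rho(x)a$ and $[x,b]=\rho(x)b$ are again BPS classes. So Proposition 3 gives
$$D\circ\operatorname{Stab}_\pm=\operatorname{Stab}_\pm\circ\,\Delta x.$$
Therefore $\Delta x$ commutes with $R$. Since $\Delta x$ does not depend on $u$, it commutes with $\mathbf r$. ∎

## 5. A support lemma

**Lemma 5.** *Let $\alpha>0$. Every $y\in\mathfrak g^{\rm MO}_{-\alpha}$ kills the following vectors $b\in F_{v,w}$:*

*(a) $b\in L_w$;*

*(b) $b=\rho(\xi)|w\rangle$, where $\xi\in V_v$ and $v\ne\alpha$.*

*Proof.* We may assume $v\ge\alpha$. Take $w''=w$ and $w'=\delta_i$ with $\alpha_i\ne0$. Put
$$d'=(0,1,0),\quad d''=(v,0,1),\quad e'=(\alpha,1,0),\quad e''=(v-\alpha,0,1).$$
By (4), the corresponding block of $\mathbf r$ sends $|w'\rangle\otimes b$ to $\sum_kx_{\alpha,k}|w'\rangle\otimes y_{\alpha,k}b$. By (5), the vectors $x_{\alpha,k}|w'\rangle$ are linearly independent. Since $F_w$ is free over $\Bbbk$, it suffices to show that this block kills $|w'\rangle\otimes b$.

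Hall multiplication and restriction to the cyclic locus are induced by morphisms of complexes. So, by (B4), the vector $|w'\rangle\otimes b$ comes from $H(\mathcal S)$ under a morphism $\mathcal S\to\mathcal F_{d'}\boxdot\mathcal F_{d''}$, where $\mathcal S$ is the following simple perverse sheaf. Write $\mathbb C',\mathbb C''$ for the one-dimensional modules at $\infty',\infty''$.

- In case (a), $\mathcal S=\mathcal G_{d'}\boxdot\mathcal G_{d''}$. The general point of its support is $\mathbb C'\oplus M$, with $M$ simple of dimension $d''$.
- In case (b), $\mathcal S=\mathcal G_{d'}\boxdot\mathcal G_{(v,0,0)}\boxdot\mathcal G_{(0,0,1)}$. Its support consists of the modules $\mathbb C'\oplus M^{\oplus l}\oplus\mathbb C''$ with $\dim M=v/l$, for a fixed $l\ge1$. The general $M$ is simple.

By (M1), it is enough to show that $\mathcal S$ is not a summand of $\mathcal F_{e'}\boxdot\mathcal F_{e''}$. Suppose that it is. By (★), we have $\operatorname{supp}\mathcal S=C_1\oplus C_2$ with $C_1\subset\mathcal M_{e'}$ and $C_2\subset\mathcal M_{e''}$.

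In case (a), and in case (b) with $l=1$, the general point of the support has no summand of dimension $e'$. This is a contradiction.

In case (b) with $l\ge2$, the simple module $M$ varies in a two-dimensional family. Choose non-isomorphic members $M_1,M_2$. Decomposing the corresponding two points of the support gives
$$\mathbb C'\oplus M_1^{\oplus m}\in C_1,\qquad M_2^{\oplus(l-m)}\oplus\mathbb C''\in C_2,$$
where $\alpha=mv/l$ and $0<m<l$. The direct sum of these two modules is not in $\operatorname{supp}\mathcal S$, again a contradiction. ∎

## 6. Proof of Theorem 1

**Injectivity.** The map $\rho$ respects weights, and it identifies the two copies of $\mathfrak h$. Suppose $x\in\mathfrak g_{\pm\alpha}$ acts by zero. Then so does $\langle x,y\rangle h_\alpha$ for every $y\in\mathfrak g_{\mp\alpha}$. Since the pairing is perfect, $x=0$.

**The positive half.** Fix $\alpha>0$, and take $w'=\delta_i$ with $\alpha_i\ne0$. Let $\langle w'|:F_{w'}\to F_{0,w'}=\Bbbk$ be the projection. The vacuum row of $\mathbf r$ is the weight-preserving map
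$$\psi:F_{w'}\to\mathfrak g^{\rm MO},\qquad\psi(a)\,b=(\langle w'|\otimes1)\,\mathbf r\,(a\otimes b).$$
By (4) and (5), we have $\psi(x|w'\rangle)=\alpha_ix$ for $x\in\mathfrak g^{\rm MO}_\alpha$. Hence
$$\psi(F_{\alpha,w'})=\mathfrak g^{\rm MO}_\alpha.\tag{8}$$

For $x\in\mathfrak n$ we have $\langle w'|\rho(x)=0$. Applying $\langle w'|\otimes1$ to the identity $\mathbf r\,\Delta x=\Delta x\,\mathbf r$ therefore gives
$$\psi(\rho(x)a)=[\rho(x),\psi(a)].$$
Thus $\psi$ is a homomorphism of $\mathfrak n$-modules. By (3), its image is generated by $\psi(L_{w'})$.

By (4) and Lemma 5(a), $\psi$ kills the elements of $L_{w'}$ of nonzero weight. The diagonal block of $\mathbf r$ gives $\psi(|w'\rangle)=-v_i$. So the image of $\psi$ is the $\mathfrak n$-module generated by $v_i$. This module lies in $\Bbbk v_i\oplus\rho(\mathfrak n)$. It contains $\rho(\mathfrak g_\alpha)$, because $[v_i,\rho(x)]=\alpha_i\rho(x)$ for $x\in\mathfrak g_\alpha$. Comparing with (8), we obtain
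$$\rho(\mathfrak g_\alpha)=\mathfrak g^{\rm MO}_\alpha\qquad\text{for all }\alpha>0.\tag{9}$$

**The negative generators.** Let $\eta\in V_\alpha^\vee$. Extend it by zero to a functional on $\mathfrak g_\alpha=V_\alpha\oplus[\mathfrak n,\mathfrak n]_\alpha$. By (9) and (M2), there is $y\in\mathfrak g^{\rm MO}_{-\alpha}$ with $\langle\rho(x),y\rangle=\eta(x)$ for all $x\in\mathfrak g_\alpha$. We claim that
$$[\rho(\xi),y]=\delta_{\alpha\beta}\,\eta(\xi)\,h_\alpha\qquad\text{for }\xi\in V_\beta.\tag{10}$$
There are four cases.

- If $\beta=\alpha$, this is (M2).
- If $\beta<\alpha$, then $\langle\rho(x),[\rho(\xi),y]\rangle=\eta([x,\xi])=0$ for all $x\in\mathfrak g_{\alpha-\beta}$. The bracket vanishes by (9) and nondegeneracy.
- If $\beta>\alpha$, the bracket lies in $\mathfrak g^{\rm MO}_{\beta-\alpha}$ and kills every vacuum, by Lemma 5(b). It vanishes by (5).
- If $\alpha$ and $\beta$ are incomparable, then $\mathfrak g^{\rm MO}_{\beta-\alpha}=0$.

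By (10), the operator $y-\rho(\eta)$ commutes with $\rho(\mathfrak n)$. It kills $L_w$, by Lemma 5(a) and (3). Hence it kills $F_w=U(\mathfrak n)L_w$, and $\rho(\eta)=y\in\mathfrak g^{\rm MO}$.

**Conclusion.** All generators of $\mathfrak g$ map into $\mathfrak g^{\rm MO}$, so $\rho(\mathfrak g)\subset\mathfrak g^{\rm MO}$. The perfect pairings on both sides are defined by commutators, so $\rho$ preserves them. Therefore $\rho:\mathfrak g_{-\alpha}\to\mathfrak g^{\rm MO}_{-\alpha}$ is the inverse transpose of the isomorphism (9), and is bijective. Finally, $\rho$ preserves cohomological degree because each $F_w$ is a graded $\mathfrak g$-module. ∎

*Proof of Corollary 2.* By (B4), we have $\mathfrak g\cong\mathfrak g_{\mathbb Q}\otimes\Bbbk$, where $\mathfrak g_{\mathbb Q}$ is the non-equivariant full BPS Lie algebra. Apply Theorem 1 and (B5). ∎

## 7. Nonabelian stable envelopes

We recall the definition from [AO]. Let $v\ne0$, and take $w'=w$ and $w''=v$. Write $\mathsf i,\mathsf j$ for the framing maps out of and into the second framing space. Let $X^{\rm iso}\subset N(v,w+v)$ be the open set on which $\mathsf i$ is invertible.

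Use $G_v$ to set $\mathsf i=1$. The preprojective relations then read $\mathsf j=-\mu$, where $\mu$ is the moment map of $Q_w$ at the vertices in $I$. So $X^{\rm iso}$ is the space of all $(v,1)$-dimensional representations of the double of $Q_w$, and the second framing group acts on it as $G_v$.

The nonabelian stable envelope is
$$\overline\Psi(a)=\operatorname{Stab}_+(a\otimes|w''\rangle)\big|_{X^{\rm iso}}\in H(\overline{\mathfrak M}_{(v,1)}),\qquad a\in F_{v,w},$$
computed equivariantly for this framing group and extended linearly in $u'$. For $v=0$ it is the identity.

**Corollary 6.** *Let $\iota:\mathfrak M_{(v,1)}\hookrightarrow\overline{\mathfrak M}_{(v,1)}$ be the inclusion. Then $\overline\Psi(a)=\iota_*a$, where $a\in F_{v,w}$ is regarded as a BPS class.*

*Proof.* It suffices to check this equivariantly for a maximal torus of $G_v$. Apply Proposition 3 with $b=|w''\rangle$. The sign in (1) is $+1$. An extension of $\mathbb C''$ by $M'$ is given by an arbitrary $\mathsf i$, with $\mathsf j=0$. Thus $q$ is a vector bundle and $p$ is the inclusion of $\{\mathsf j=0\}$. On $X^{\rm iso}$ this locus is $\mu^{-1}(0)$, and $q$ becomes the quotient map $\mu^{-1}(0)\to\mathfrak M_{(v,1)}$. Hence $\operatorname{res}(ab)|_{X^{\rm iso}}=\iota_*a$. ∎

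The map $\Psi$ of [BD] is a lift of $\overline\Psi$ along $\iota_*$. They assume that $T$ contains the two-dimensional torus scaling all arrows $a$ by $t_1$ and all arrows $a^*$ by $t_2$. In that case $\iota_*$ is injective [D2, Theorem 10.2], so the lift is unique.

By Corollary 6, the lift is the inclusion of BPS cohomology, extended linearly in $u'$. By (B3), it is a section of restriction to the cyclic locus, so it is injective. This is Theorem C of [BD].
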